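\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Riv}{\operatorname{Riv}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Tree universality in Client-Waiter games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $(1:b)$ Client-Waiter game on $K_n$ in which Client wants his graph to contain every spanning tree of maximum degree at most $\Delta$. For $b\le2$ he succeeds with $\Delta=cn/\log n$, which proves a conjecture of Adamski, Antoniuk, Bednarska-Bzd\c{e}ga, Clemens, Hamann and Mogge. We show that the threshold bias has order $n/(\Delta\log n)$ whenever $\Delta$ is bounded or $n^{\alpha}\le\Delta\le(1-\eps)\sqrt n$, as the random graph intuition predicts. The prediction breaks down abruptly at $\Delta=\sqrt n$, where the threshold bias drops from order $\sqrt n/\log n$ to at most $14$.
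\end{abstract}
\maketitle

\section{Introduction}

In a positional game on $K_n$, two players divide the edges between them, and one of them tries to end up with a graph that has a prescribed property (see \cite{Beck,HKSS}). The property considered here is \emph{$\Delta$-universality}: containing a copy of every tree on $n$ vertices with maximum degree at most $\Delta$. The \emph{random graph intuition} predicts that a player who receives a $p$-fraction of the edges does about as well as $G(n,p)$. For $\Delta\ge n^{\alpha}$, Krivelevich \cite{Kri} showed that $G(n,p)$ contains any given tree of this kind once $p\ge C\Delta\log n/n$, and that this order cannot be lowered. We determine when the prediction is correct in Client-Waiter games, for all biases and essentially all polynomial degrees.

\subsection{Unbiased games concerning spanning trees}
Ferber, Hefetz and Krivelevich \cite{FHK} asked how large the degrees of a spanning tree may be if Maker is to build it. Johannsen, Krivelevich and Samotij \cite{JKS} proved that good expanders are universal, and deduced that Maker achieves $\Delta$-universality for $\Delta=cn^{1/3}/\log n$. Work of Han and Yang \cite{HY} raised this to $c\sqrt n/\log n$. Adamski, Antoniuk, Bednarska-Bzd\c{e}ga, Clemens, Hamann and Mogge \cite{A1} then reached the predicted order $n/\log n$ in Maker-Breaker and Waiter-Client games.

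In the $(1:b)$ \emph{Client-Waiter game}, introduced by Beck, Waiter repeatedly offers between $1$ and $b+1$ free edges. Client keeps one of them and Waiter receives the others. Play continues until no edge is free, and Client wins if his graph has the required property. These are the usual bias-monotone rules \cite{BB,DK}. A winning strategy for Client under these rules also wins when Waiter must make her offers as large as possible.

The strategies in \cite{A1} begin by building a special star. Client cannot imitate this, as he has no say in which edges are played when. For him, the bound $c\sqrt n/\log n$ coming from expansion remained the best known, and it was conjectured in \cite[Section 6]{A1} that he can reach $cn/\log n$. We prove this, even for bias two.

\begin{theorem}\label{thm:unbiased}
There is $c>0$ such that, for $b\in\{1,2\}$ and all large $n$, Client can build a $(cn/\log n)$-universal graph in the $(1:b)$ game on $K_n$.
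\end{theorem}

The order $n/\log n$ is optimal by \cite{A2}.

\subsection{Biased games concerning spanning trees}
Let $b(n,\Delta)$ be the largest bias at which Client can build a $\Delta$-universal graph, and put $b(n,\Delta)=0$ if there is none. Dean and Krivelevich \cite{DK} proved that connectivity and Hamiltonicity have threshold bias $(1+o(1))n/\log n$. Our main result gives the order of $b(n,\Delta)$ for polynomial degrees below $\sqrt n$.

\begin{theorem}\label{thm:main}
For all $\alpha,\eps>0$ there are $c,C>0$ such that, if $n$ is large and $n^\alpha\le\Delta\le(1-\eps)\sqrt n$, then
\[
\frac{cn}{\Delta\log n}\le b(n,\Delta)\le\frac{Cn}{\Delta\log n}.
\]
\end{theorem}

The restriction on $\Delta$ is asymptotically sharp. Just beyond it, the intuition is wrong by a factor of order $\sqrt n/\log n$.

\begin{theorem}\label{thm:collapse}
If $n\ge6$ and $\Delta\ge\sqrt n$, then $b(n,\Delta)\le14$.
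\end{theorem}

In both upper bounds Waiter prevents one fixed tree. For small degrees, Client's strategy can be combined with the recent proof of the Alon--Krivelevich--Sudakov conjecture by Chen and Zhang \cite{CZ}.

\begin{theorem}\label{thm:bounded}
There is $c>0$ such that $b(n,\Delta)\ge\lfloor cn/(\Delta^{12}\log n)\rfloor$ for all large $n$ and all $\Delta\ge2$. In particular, $b(n,\Delta)=\Theta(n/\log n)$ for every fixed $\Delta\ge2$.
\end{theorem}

Since $b(n,\Delta)$ is non-increasing in $\Delta$, we obtain $b(n,\Delta)=n^{1-o(1)}/\Delta$ throughout the range $2\le\Delta\le(1-\eps)\sqrt n$.

Client will play at random, as Maker does in \cite{BL,FKN}. His graph is nevertheless far from binomial, because he never gets two edges of the same offer, and Waiter can use this to destroy all short paths between chosen pairs of vertices. The main new step is to show that she cannot do so everywhere: a positive proportion of the vertices keep a constant fraction of the expected number of short paths to \emph{every} other vertex. The only exception concerns paths of length two, and it accounts for the collapse at $\sqrt n$. We then prove that these path counts, together with simple edge counts, force universality at the optimal density. The plan of making the neighbours of leaves dominate the graph by a random embedding comes from \cite{A1}, where a logarithmic number of them is placed in a dense graph. Here their number is polynomial and the graph is sparse. For trees with few leaves we use the absorbers of Montgomery \cite{Mont}.

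\medskip
\textbf{Organisation of the paper.}
Section~\ref{sec:prelim} contains the tools we need. Section~\ref{sec:universal} gives a deterministic criterion for universality. The lower bounds are proved in Section~\ref{sec:client} and the upper bounds in Section~\ref{sec:waiter}. Open problems follow in Section~\ref{sec:remarks}.

\subsection{Notation}
For a graph $G$ we write $v(G)$ for its number of vertices and $A_G$ for its adjacency matrix. The set of vertices with a neighbour in $X$ is $\Gamma(X)$; it may meet $X$. The number of edges with one end in $X$ and the other in $Y$ is $e(X,Y)$. A graph is \emph{$m$-joined} if $e(X,Y)>0$ for all disjoint $X,Y$ of size at least $m$. A path in a tree is \emph{bare} if its inner vertices have degree two. The all-ones matrix is $J$, and $\|\cdot\|$ is the Euclidean or operator norm. We write $x\ll y$ if $x$ is sufficiently small in terms of $y$, and a.a.s.\ for ``with probability $1-o(1)$''. Logarithms are natural unless a base is shown.

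\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}
We use the following standard form of the Chernoff bound.

\begin{lemma}\label{lem:mart}
Let $\xi_1,\xi_2,\dots$ be a finite adapted sequence with values in $[0,\beta]$, and let $\bar\xi_\tau$ be the expectation of $\xi_\tau$ given the past. Let $\theta\in(0,1]$ and $a>0$. With probability at least $1-2e^{-\theta a/(2\beta)}$, all initial sums satisfy
\[
\Big|\sum\xi_\tau-\sum\bar\xi_\tau\Big|\le\theta\sum\bar\xi_\tau+a.
\]
\end{lemma}

\begin{proof}
Assume $\beta=1$. By convexity, $\exp(s\sum\xi_\tau-(e^s-1)\sum\bar\xi_\tau)$ is a supermartingale for every real $s$. Apply the maximal inequality with $s=\log(1+\theta)$ and with $s=-\theta$.
\end{proof}

\begin{lemma}[{\cite[Theorem 5.2]{LR}}]\label{lem:norm}
If $np\ge\log n$ and $W\sim G(n,p)$, then a.a.s.\ $\|A_W-pJ\|\le C\sqrt{np}$, where $C$ is an absolute constant.
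\end{lemma}

\subsection{Structural properties of trees}

\begin{lemma}[{\cite[Lemma 2.1]{Kri}}]\label{lem:bare}
A tree with $n$ vertices and at most $k$ leaves has at least $n/(\ell+1)-2k$ vertex-disjoint bare paths of length $\ell$.
\end{lemma}

\begin{lemma}[{\cite[Section 2]{A1}}]\label{lem:cover}
Let $\eta\in(0,1)$ and let $n$ be large. The vertices of any tree on at most $n$ vertices can be covered by at most $10/\eta$ subtrees, each with at most $\eta n$ vertices.
\end{lemma}

\subsection{Tree embedding lemmas}
A subgraph $S\subset G$ is \emph{$(d,m)$-extendable} if $\Delta(S)\le d$ and every $X\subset V(G)$ with $1\le|X|\le2m$ satisfies
\[
|\Gamma(X)\setminus V(S)|\ge(d-1)|X|-\sum_{x\in X\cap V(S)}(d_S(x)-1).
\]
This notion goes back to Friedman and Pippenger \cite{FP} and Haxell \cite{Hax}.

\begin{lemma}[{\cite[Section 3]{Mont}}]\label{lem:extend}
Let $d\ge3$, let $G$ be $m$-joined and let $S\subset G$ be $(d,m)$-extendable.
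\begin{enumerate}
\item[(i)] If $v(S)\le v(G)-10dm$ and $x\in V(S)$ has $d_S(x)<d$, then a new leaf can be attached to $x$ so that the result is $(d,m)$-extendable.
\item[(ii)] Let $k\ge2\lceil\log(2m)/\log(d-1)\rceil+1$ and $v(S)\le v(G)-10dm-k$. Any two distinct vertices of degree at most $d/2$ in $S$ can be joined by a path of length $k$ with inner vertices outside $S$, so that the result is $(d,m)$-extendable.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Lemma 10.7]{Mont}}]\label{lem:template}
For all large $f$ there is a bipartite graph of maximum degree at most $100$ with classes $X$ and $R\cup R'$, where $|X|=3f$, $|R|=|R'|=2f$ and $R\cap R'=\varnothing$, which has a perfect matching after any $f$ vertices of $R$ are deleted.
\end{lemma}

The last tool is needed only for Theorem~\ref{thm:bounded}.

\begin{theorem}[{\cite[Theorem 1]{CZ}}]\label{thm:CZ}
There is $C^*\ge1$ such that the following holds for $\Delta\ge2$ and $d>0$. A $d$-regular graph is $\Delta$-universal if all its adjacency eigenvalues other than the first have absolute value at most $d/(C^*\Delta^4)$.
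\end{theorem}

\section{A tree universal graph}\label{sec:universal}

Let $\alpha\in(0,1/2]$, $\eps\in(0,1)$ and $C_0\ge1$ be given, and choose constants
\[
1/n\ll c\ll\gamma,\delta\ll\eta,1/C_1\ll\alpha,\eps,1/C_0 .
\]
Implicit constants in this section depend only on $\alpha$ and $C_0$. Put $\kappa=\lceil1/\alpha\rceil+1$, $L=2\kappa$, $k=2\kappa+1$ and $\ell=500k^2$. Let $\Delta\ge n^\alpha$ and $q\ge2$ be integers, and set
\[
p=\delta/q,\qquad N=\lfloor n/(2L)\rfloor,\qquad D=pN.
\]
We assume that
\begin{equation}\label{eq:D}
D\ge c^{-1/2}\Delta\log n .
\end{equation}
Further, let $m=\lceil100\log n/p\rceil$, $d=4\Delta$ and $K=C_1\log n/p$. Then $dm=O(\sqrt c\,n)$.

Let $j\ge2$ be minimal with $\Delta^j\ge q$, so that $j\le\kappa-1$. An integer $i$ is \emph{admissible} if $i=j$, or if $i=1$ and $\Delta\ge q$. Define
\[
\mu_i=pD^i,\qquad h_0=1,\qquad h_s=D^s/n+(\log n)^{s-1}\quad(s\ge1).
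\]
For admissible $i$ we have $\mu_i\ge\delta c^{-1/2}(\log n)^i$ by \eqref{eq:D}, and also $\mu_i\ge D^{i+1}/n$. As $D\ge n^\alpha$, it follows that
\begin{equation}\label{eq:h}
h_{i+1}\le2\mu_i,\qquad h_sh_{s'}\le\frac{c^{1/3}\mu_i}{\log n}\quad\text{if }s,s'\le i\text{ and }s+s'\le i+1.
\end{equation}

We shall work with disjoint vertex sets $V_t$, $t\in\mathbb Z_L$, called \emph{layers}. A path is \emph{layered} if its inner vertices lie in consecutive layers $V_t,V_{t+1},\dots$, in this order. For $v\in V_t$, an \emph{$i$-route} from $v$ to $u$ is a path $vx_1\dots x_iu$ with $x_s\in V_{t+s}$ for each $s$.

\begin{theorem}\label{thm:universal}
Let $G$ be a graph on $n$ vertices with the following properties.
\begin{enumerate}
\item[(1)] \emph{Layers.} The vertex set is partitioned into $L$ layers of size $N$ and a set $V^*$. There is $R\subset V_0$ with $|R|=2(\ell-2)\lfloor\gamma n/(3\ell)\rfloor$. If $U$ is a layer, $V^*$ or $R$, then every vertex has between $0.9p|U|$ and $1.1p|U|$ neighbours in $U$.
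\item[(2)] \emph{Edge counts.}
\begin{enumerate}
\item[(a)] $e(X,Y)\ge p|X||Y|/2$ for all disjoint $X,Y$ of size at least $m$.
\item[(b)] $e(X,Y)\le2p|X||Y|+6(|X|+|Y|)\log n$ for all $X,Y$.
\end{enumerate}
\item[(3)] \emph{Few paths.} For $1\le s\le\kappa$, any two vertices are joined by at most $C_0h_s$ layered paths of length $s$.
\item[(4)] \emph{Good vertices.} There is a subset $A$ of the layers, with at least $N/8$ vertices in each, and every $v\in A$ has a set $\Riv(v)$ of \emph{rivals}, such that the following hold for $v\in A$ and $u\ne v$.
\begin{enumerate}
\item[(a)] There are at least $\mu_j/20$ $j$-routes from $v$ to $u$.
\item[(b)] If $\Delta\ge q$ and $u\notin\Riv(v)$, there are at least $\mu_1/20$ $1$-routes from $v$ to $u$.
\item[(c)] $|\Riv(v)|\le100\sqrt q$, and each vertex is a rival of at most $100\sqrt q$ vertices.
\end{enumerate}
\end{enumerate}
If $\Delta\le(1-\eps)\sqrt n$, or if there are no rivals at all, then $G$ is $\Delta$-universal.
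\end{theorem}

A tree with many bare paths will be embedded by absorption. Otherwise the tree has many leaves. We then embed a small subtree at random, in such a way that every unused vertex is adjacent to many vertices at which leaves are to be attached. The remaining non-leaves are added by Lemma~\ref{lem:extend}, and the leaves by Hall's theorem.

To state the random step, let $T'$ be a rooted tree. A \emph{branch of depth $i$} consists of a vertex, called its \emph{base}, one child of the base, and the paths from this child down to a set of between $1$ and $q$ \emph{tips} lying $i$ levels below the base. (For $i=1$ the child is the only tip.) Given a family of branches, the \emph{rank} $\rho(y)$ of a vertex $y$ is the distance from $y$ to the nearest base among $y$ and its descendants, or $\kappa$ if there is none within distance $\kappa$. The family is a \emph{system} if its branches are disjoint apart from common bases, and every non-base vertex of a branch has rank $\kappa$.

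\begin{lemma}[Domination lemma]\label{lem:dom}
Let $G$ satisfy \textup{(1)--(4)}. Let $T'$ be a rooted tree with $v(T')\le\eta n$ and $\Delta(T')\le\Delta$, carrying a system of branches of depth $i$ with at least $K$ tips. Suppose that one of the following holds.
\begin{enumerate}
\item[(A)] $i=j$.
\item[(B)] $i=1$, $\Delta\ge q$, and there are at most $c^{-1/4}\log n$ bases. Moreover, either there are no rivals, or at least $K$ tips remain when the branches at any one base are removed.
\end{enumerate}
Then $T'$ can be embedded into the layers so that every unused vertex of $G$ has at least $1000\log n$ neighbours among the images of the tips.
\end{lemma}

We first show how the lemma implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The graph $G$ is $m$-joined by (2a). We also have
\begin{equation}\label{eq:exp}
|\Gamma(X)\cap U|\ge d|X|\qquad\text{for }U\in\{V^*,R\}\text{ and }1\le|X|\le2m.
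\end{equation}
Indeed, $Y=\Gamma(X)\cap U$ satisfies $e(X,Y)\ge0.45p|U||X|$ by (1). If $|Y|<d|X|$, then (2b) gives $e(X,Y)=O(|X|\Delta\log n)$, contradicting \eqref{eq:D}. So every subgraph of maximum degree at most $d$ that avoids $V^*$ is $(d,m)$-extendable. Since $d-1\ge n^\alpha$, Lemma~\ref{lem:extend}(ii) allows all path lengths that are at least $k$.

Let $T$ be a tree on $n$ vertices with $\Delta(T)\le\Delta$.

\smallskip
\textbf{Case 1:} $T$ has at least $\gamma n$ vertex-disjoint bare paths of length $\ell$.

Put $z=\lfloor\gamma n/(3\ell)\rfloor$ and $f=(\ell-2)z$. Then $|R|=2f$ and $z\ge10dm+\ell$. Choose $R'\subset V_1$ of size $2f$, and take a bipartite graph $F$ on $X$ and $R\cup R'$ from Lemma~\ref{lem:template}. Select $3f+z\le\gamma n$ of the bare paths, and name $3f$ of them $P_x$, $x\in X$. Replacing each selected path by an edge turns $T$ into a tree $T_1$.

We grow an extendable subgraph by Lemma~\ref{lem:extend}. It will never have more than $n-z$ vertices. Start with the edgeless graph on $R\cup R'$ and one further vertex of the layers, and embed $T_1$ from the latter vertex.

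Next, for each edge $xv$ of $F$ with $x\in X$, add an \emph{absorber}: a cycle
\[
v\,a_0a_1\dots a_k\,b_0\,b_k\dots b_1\,v,
\]
together with a path of length $k$ from $a_s$ to $b_s$ for each $1\le s\le k$. The cycle is obtained by attaching the leaf $a_0$ to $v$ and then joining $a_0$ to $v$ by a long path. Starting with $a_0a_1$ and crossing the $k$ added paths in alternating directions, we get an $a_0$--$b_0$ path through all $k^2+k+2$ vertices of the absorber other than $v$. Starting with $a_0vb_1$ instead, we get an $a_0$--$b_0$ path through the same vertices and $v$.

For each $x\in X$, link the at most $100$ absorbers of $x$ in series between the images of the ends of $P_x$. Use links of length at least $k$, chosen so that the resulting path has length $\ell-1$ when no absorber uses its vertex $v$. This path can be lengthened to $\ell$ by taking in any one $F$-neighbour of $x$.

The subgraph now has $v(T_1)+4f+3f(\ell-2)=n-z$ vertices. Let $Z$ be the set of the other $z$ vertices, and let $E$ be the set of images of the ends of the $z$ remaining selected paths. By \eqref{eq:exp}, the edgeless graph on $Z\cup E$ is extendable in $G[R\cup Z\cup E]$. Embed each remaining path through its own vertex of $Z$, applying Lemma~\ref{lem:extend}(ii) in this graph with lengths $k$ and $\ell-k$. This uses $Z$ and exactly $f$ vertices of $R$. A perfect matching in what is left of $F$ distributes the unused vertices of $R\cup R'$ among the paths $P_x$, which completes the embedding.

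\smallskip
\textbf{Case 2:} $T$ has fewer than $\gamma n$ vertex-disjoint bare paths of length $\ell$.

By Lemma~\ref{lem:bare}, $T$ has at least $\gamma n$ leaves. Root $T$ at a non-leaf, and call a non-root vertex \emph{marked} if it is adjacent to a leaf. The number of marked vertices is at least $\gamma n/\Delta-1\ge c^{-1/3}K$. We also claim:
\begin{itemize}
\item[$(\ast)$] If $\Delta\le(1-\eps)\sqrt n$, then for every vertex $y$ at least $c^{-1/3}K$ marked vertices are not children of $y$.
\end{itemize}
To see this, delete the leaves at distance two from $y$. The resulting tree has at least $n-\Delta^2\ge\eps n$ vertices. Only neighbours of $y$ have lost edges, so it has fewer than $\gamma n+\Delta$ disjoint bare paths of length $\ell$. By Lemma~\ref{lem:bare} it has at least $\gamma n+\Delta+1$ leaves. At least $\gamma n$ of them are leaves of $T$ at distance at least three from $y$, and $(\ast)$ follows.

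Let $T^\circ$ be $T$ without its leaves. Write $x(y)$ for the number of marked children of $y$, and put $w=\sum_y\min\{x(y),q\}$. We find a subtree $T'\subset T^\circ$ that satisfies the hypotheses of Lemma~\ref{lem:dom} with all tips marked.

\smallskip
\textbf{Case 2.1:} $w\ge c^{-1/5}K$.

Keep $\min\{x(y),q\}$ marked children of each vertex $y$. By Lemma~\ref{lem:cover}, some subtree $T'\subset T^\circ$ with at most $\eta n$ vertices contains at least $\eta w/10$ kept vertices. Root $T'$ at its top vertex. For $1\le s<j$, any vertex has at most $q$ kept descendants $s$ levels below it. For $s=1$ this holds by construction, and for $s\ge2$ we have $\Delta^s<q$ by the minimality of $j$. In particular, at most $jq\le K$ kept vertices have depth less than $j$ in $T'$.

Among the other kept vertices of $T'$, at least $K$ have the same depth modulo $L$. Take these as tips, and group them into branches of depth $j$ according to their ancestors $j-1$ levels up. Each branch has at most $q$ tips. As $L-j\ge\kappa$, the branches form a system, and (A) holds.

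\smallskip
\textbf{Case 2.2:} $w<c^{-1/5}K$.

Call $y$ \emph{heavy} if $x(y)>q$. At most $w$ marked vertices are children of non-heavy vertices, so heavy vertices exist and $\Delta>q$. Their number $h$ is at most $w/q\le c^{-1/4}\log n$. Let $T''$ be the union of the paths from the root to the heavy vertices. Take as tips the marked children of heavy vertices that lie outside $T''$, each forming a branch of depth one. This is a system. Since $T''$ contains at most $h$ children of heavy vertices, our bound on the number of marked vertices and $(\ast)$ give (B).

Let $T'$ consist of $T''$ and the tips. There are at most $h\Delta\le\eta n/2$ tips, so it remains to show $v(T'')\le\eta n/2$. Suppose a non-root vertex $y$ of $T''$ has a child outside $T''$. Descend through this child to a leaf of $T$. The grandparent $y'$ of that leaf has $x(y')\ge1$, and it is $y$, or the parent of $y$, or lies in a subtree hanging from $T''$ at $y$. There are at most $w$ possible vertices $y'$, and $T''$ has at most $h+1$ leaves. Hence there are only $O(w+h)=o(n)$ such vertices $y$, and $T''$ is a union of $o(n)$ bare paths of $T$. If $v(T'')>\eta n/2$, these contain $\gamma n$ disjoint bare paths of length $\ell$, contrary to the assumption of Case 2.

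\smallskip
In both subcases, embed $T'$ by Lemma~\ref{lem:dom}. The image is extendable, and $\gamma n\ge10dm$, so Lemma~\ref{lem:extend}(i) enlarges it to an extendable copy $S$ of $T^\circ$. Let $U$ be the set of unused vertices. Let $P$ be the set of vertices of $S$ that need leaves, with $x\in P$ needing $\nu(x)\ge1$ of them. Then $\nu(P)=|U|$, and by Hall's theorem it suffices to show $|\Gamma(X)\cap U|\ge\nu(X)$ for all $X\subset P$.

If $|X|\le m$, extendability gives $|\Gamma(X)\cap U|\ge\sum_{x\in X}(d-d_S(x))\ge\nu(X)$. If $|X|>m$, then $U'=U\setminus\Gamma(X)$ has fewer than $m$ vertices. The set $P'=\Gamma(U')\cap P$ satisfies $e(U',P')\ge1000|U'|\log n$, which by (2b) forces $|P'|\ge|U'|$. As $P'$ is disjoint from $X$, we get $\nu(X)\le|U|-|P'|\le|\Gamma(X)\cap U|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
\textbf{Step 1: lists.}
Start with the sets $A\cap V_t$, and repeatedly delete a vertex that has fewer than $D/40$ neighbours in what remains of the next set. No set loses $m$ vertices. Indeed, at the first moment this happened, those $m$ vertices would send fewer than $mD/40$ edges to a set of size at least $N/10$, contradicting (2a). Call the final sets $\Lambda^0_t$.

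For $s\ge1$, let $\Lambda^s_t$ consist of the vertices of $V_t$ with at least $D/40$ neighbours in $\Lambda^{s-1}_{t+1}$. These sets increase with $s$, and $|V_t\setminus\Lambda^1_t|<m$ by (2a). For $s\ge2$, every vertex of $V_t\setminus\Lambda^s_t$ has at least $D/2$ neighbours in $V_{t+1}\setminus\Lambda^{s-1}_{t+1}$. So (2b) and \eqref{eq:D} give
\[
|V_t\setminus\Lambda^s_t|\le|V_{t+1}\setminus\Lambda^{s-1}_{t+1}|/\Delta,
\]
and therefore $\Lambda^\kappa_t=V_t$.

The \emph{list} of a vertex $y\in V(T')$ of depth $t$ is $\Lambda^{\rho(y)}_t$. The rank drops by at most one from parent to child. Hence each vertex in the list of a parent has at least $D/40$ neighbours in the list of each child. The list of a base lies in $A$, and the list of any other vertex of a branch is a whole layer.

\smallskip
\textbf{Step 2: the random embedding.}
Order $V(T')$ so that parents precede children and the non-base vertices of each branch are consecutive. Map the root to any vertex of its list. The \emph{candidates} for a later vertex $y$ are the unused vertices of its list that are adjacent to the image of its parent. If $y$ is a base and (B) holds, we also exclude all vertices that share a rival with the image of an earlier base. By (4c), this excludes at most
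\[
10^4q\,c^{-1/4}\log n\le D/200
\]
vertices. Choose the image $\varphi(y)$ uniformly among the candidates.

To keep the process defined, whenever there are fewer than $D/100$ candidates we pad the set to size $\lceil D/100\rceil$ with other neighbours of the parent's image in the list. Thus every choice has conditional probability at most $100/D$.

\smallskip
\textbf{Step 3: no vertex is likely to be used.}
Fix $z\in V_t$. For $x\in V_{t-s}$, let $a_s(x)$ count the paths of length $s$ from $x$ to $z$ that pass through the intermediate layers in order. Let $n_s(y)$ be the number of descendants of $y$ that lie $s$ levels below it, and put
\[
X_s=D^{-s}\sum_y n_s(y)\,a_s(\varphi(y)),
\]
where $y$ ranges over the vertices of $T'$ of depth $t-s$ modulo $L$. Write $\sigma=\Delta/D\le\sqrt c/\log n$, and let $s^*\ge1$ be minimal with $\Delta^{s^*}>\sigma n$. Then $s^*\le\kappa$ and $h_{s^*}/D^{s^*}\le2/n$, so (3) gives $X_{s^*}=O(\eta)$.

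For $1\le s<s^*$, each term of $X_s$ is $O(\Delta^sh_s/D^s)=O(\sigma)$. Apart from a possible term for the root, the conditional expectations of the terms add up to at most $100X_{s+1}$. By Lemma~\ref{lem:mart},
\[
X_s\le200X_{s+1}+O(\sigma\log n)
\]
with probability $1-O(n^{-3})$. So a.a.s.\ $X_1=O(\eta)$ for every $z$. The conditional probabilities with which the non-root vertices of $T'$ choose $z$ then add up to at most $100X_1=O(\eta)$.

Applying Lemma~\ref{lem:mart} once more, we find that a.a.s.
\begin{equation}\label{eq:used}
\sum_{z\text{ used}}\omega(z)=O\Big(\eta\sum_z\omega(z)+\max_z\omega(z)\log n\Big)
\end{equation}
for each of any $O(n^2)$ nonnegative weight functions $\omega$ fixed in advance. We use this twice.

First, let $\omega$ be the indicator of the neighbourhood of a vertex in a layer. Then at most $D/200$ of these neighbours are ever used. Hence padding never occurs and $\varphi$ is injective.

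Second, for $v\in A$ and $u\ne v$, let $\omega(z)$ count the $i$-routes from $v$ to $u$ with $z$ as an inner vertex. By (3) and \eqref{eq:h}, we have $\sum\omega=O(\mu_i)$ and $\max\omega=O(c^{1/3}\mu_i/\log n)$. So at most $\mu_i/40$ of these routes ever have a used inner vertex.

\smallskip
\textbf{Step 4: domination.}
Fix a vertex $u$. Consider a branch that is about to be embedded, and let $v$ be the image of its base. Call the branch \emph{eligible} if $u$ is still unused and at least $\mu_i/40$ of the $i$-routes from $v$ to $u$ are \emph{open}, meaning that no inner vertex is used. A tip is a \emph{hit} if the image of its path from the base, followed by $u$, is a route.

\begin{claim}\label{clm:hit}
An eligible branch with $x$ tips has a hit with conditional probability at least $xp/(80\cdot2^i)$.
\end{claim}

Fix a tip $y$ and an open route $Q$. Modify the process by placing the path from the base to $y$ on $Q$, while the other vertices of the branch choose as before. Call an outcome \emph{clean} if none of these other vertices is placed on an inner vertex of $Q$, and no other tip is a hit.

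At each depth, at most $\min\{\Delta^g,q\}$ vertices of the branch leave the path to $y$ exactly $g$ levels above them. By (3), each of them lands on an inner vertex of $Q$ with probability $O(h_g/D^g)$. If it is a tip, it is a hit with probability $O(h_{g+1}/D^g)$. Hence the outcome fails to be clean with probability at most
\[
\sum_{g=1}^{i-1}\min\{\Delta^g,q\}\cdot O\Big(\frac Dn+\frac{(\log n)^g}{D^g}\Big)=O(\delta+\sqrt c)\le\frac12 .
\]
Candidate sets have size at most $2D$. So a clean outcome occurs in the original process with at least $(2D)^{-i}$ times its probability in the modified one. Summing over $Q$, we see that $y$ is the only hit with probability at least $p/(80\cdot2^i)$. These events are disjoint for different tips, which proves the claim.

By Claim~\ref{clm:hit} and Lemma~\ref{lem:mart}, a.a.s.\ every $u$ whose eligible branches have at least $K$ tips in total receives at least
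\[
\frac{C_1\log n}{160\cdot2^i}-O(\log n)\ge1000\log n
\]
hits. Finally, suppose that $u$ is unused at the end. By Step 3 and (4), all branches were eligible in case (A). In case (B), all were eligible except those whose base has $u$ as a rival, and there is at most one such base. In either case the eligible branches have at least $K$ tips.
\end{proof}

\section{Client's strategy}\label{sec:client}

\textbf{Strategy description:}
Let $\delta\le1/4$, $q=b+1$ and $p=\delta/q$. Client samples $W\sim G(n,(1+\delta)p)$, exposing the status of each edge when it is offered. For an offer $O$, inclusion--exclusion gives
\[
\mathbb P(W\cap O\ne\varnothing)\ge(1+\delta)(1-5\delta/8)\,p|O|\ge p|O|.
\]
If $W\cap O\neq\varnothing$, then with probability $p|O|/\mathbb P(W\cap O\ne\varnothing)$ he \emph{marks} a uniformly random edge of $W\cap O$. He claims the marked edge if there is one, and an arbitrary edge of $O$ otherwise.

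Let $G\subset W$ be the graph of marked edges. In each round at most one edge is marked, and each offered edge is marked with conditional probability exactly $p$. The game is finite and has perfect information. So Client has a winning strategy as soon as $G$ is universal with positive probability against every fixed strategy of Waiter.

\begin{proposition}\label{prop:client}
For $\alpha\in(0,1/2]$ and $\eps\in(0,1)$ there is $c>0$ such that the following holds for large $n$. Let $\Delta\ge n^\alpha$ and $1\le b\le cn/(\Delta\log n)$, and suppose that $b\le2$ or $\Delta\le(1-\eps)\sqrt n$. Then Client can build a $\Delta$-universal graph.
\end{proposition}

This contains Theorem~\ref{thm:unbiased} and the lower bound in Theorem~\ref{thm:main}.

\begin{proof}
We use the parameters of Section~\ref{sec:universal}, with $C_0$ large in terms of $\alpha$. Implicit constants depend only on $\alpha$. The assumption on $b$ gives \eqref{eq:D}. Choose the layers and the set $R$ uniformly at random, independently of the play.

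\smallskip
\textbf{Strategy discussion:}
We show that $G$ a.a.s.\ satisfies (1)--(4), with no rivals if $b\le2$.

\smallskip
\textbf{Properties (1) and (2).}
Apply Lemma~\ref{lem:mart} to the number of marked edges in a fixed set of edges, and take a union bound. For (2a), use $\theta=1/4$ and $a=p|X||Y|/4$. For (2b), use $\theta=1$ and $a=6(|X|+|Y|)\log n$. For (1), use $\theta=D^{-1/4}$ and $a=D^{3/4}$.

The last application holds at all times, which we record as follows. Let the \emph{weight} of an edge be $1$ if it is marked, $p$ if it is free, and $0$ otherwise. Then a.a.s., throughout the game,
\begin{equation}\label{eq:row}
\text{the edges from any vertex to any layer have total weight at most }(1+o(1))D.
\end{equation}

\textbf{Property (3).}
A.a.s.\ $W$ has maximum degree $O(D)$. We show by induction on $s\le\kappa$ that a.a.s.\ any two vertices $x,y$ are joined by $O(h_s)$ layered paths of length $s$ in $W$. The case $s=1$ is trivial.

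For the inductive step, fix the layers to be used and expose $W-y$. The count is then a weighted sum of the indicators of the edges at $y$. The coefficients are $O(h_{s-1})$ and add up to $O(D^{s-1})$. By Lemma~\ref{lem:mart}, the sum is
\[
O(pD^{s-1}+h_{s-1}\log n)=O(h_s)
\]
except with probability $O(n^{-3})$. This proves (3).

We need two related estimates. The matrix $B=A_W+pJ$ bounds the edge weights at all times, and has row sums $O(D)$. Define the weight of a path as the product of its edge weights. Expanding the product of the entries of $B$ along a path, we see that the terms with a factor $p$ contribute $O(pD^{s-1})$ in total. Hence at all times
\begin{equation}\label{eq:mixed}
\text{the layered $x$--$y$ paths of length $s$ in $K_n$ have total weight }O(h_s).
\end{equation}
Also, Lemma~\ref{lem:norm} shows that a.a.s., for $1\le g\le\kappa$,
\begin{equation}\label{eq:spec}
B^g=O(D^g/n)\,J+E_g\qquad\text{with }\|E_g\|=O(D^{g-1/2}).
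\end{equation}

\textbf{Property (4): choosing the good vertices.}
The offers partition $E(K_n)$. Let $O(vx)$ be the offer containing $vx$, and put $r=10\sqrt q$. We define a set $S(v)$ for each vertex $v$.

If $b\ge3$, let $x\in S(v)$ when $x$ has degree at most $r$ in $O(vx)$. An offer $O$ has at most $2|O|/r$ vertices of larger degree, and they span at most $2|O|^2/r^2\le|O|/50$ edges.

If $b\le2$, let $x\in S(v)$ when $x$ has degree one in $O(vx)$ or $O(vx)$ is a triangle. Any offer other than a triangle is a forest with at most three edges, and so has at least two leaves.

In both cases $\sum_v|S(v)|\ge n(n-1)/3$, and every $x\in S(v)$ has degree at most $r$ in $O(vx)$. Thus
\[
A_0=\{v:|S(v)|\ge n/5\}
\]
has at least $(1/6-o(1))n$ vertices.

Call $u\ne v$ a rival of $v$ if $O(ux)=O(vx)$ for more than $n/10$ vertices $x\in S(v)\setminus\{u\}$. For fixed $v$ and $x$, at most $r$ vertices $u$ satisfy both $x\in S(v)$ and $O(ux)=O(vx)$. The same holds for the number of $v$ when $u$ and $x$ are fixed. This gives (4c). If $b\le2$, such a coincidence requires $O(vx)$ to be the triangle $uvx$. That happens for at most one $x$, so there are no rivals.

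The layers are independent of these sets. So a.a.s.\ every layer contains
\begin{itemize}
\item at least $N/7$ vertices of $A_0$;
\item at least $0.19N$ vertices of $S(v)$, for each $v\in A_0$;
\item at least $0.09N$ vertices $x\notin\{u,v\}$ with $O(ux)\ne O(vx)$, for each $v\in A_0$ and each non-rival $u\neq v$.
\end{itemize}

We remove a few more vertices. For an offer $O$, write $O[x]=\{y:xy\in O\}$. For fixed $x$, these sets are disjoint and have size at most $q=O(n/D)$. Put
\[
\beta_g(v,x)=\max_O\,(B^g\one_{O[x]})(v).
\]
By \eqref{eq:spec} and the Cauchy--Schwarz inequality,
\[
\sum_v\beta_g(v,x)\le O(qD^g)+\sqrt n\,\Big(\sum_O\|E_g\one_{O[x]}\|^2\Big)^{1/2}=O(nD^{g-1/2}).
\]
By Markov's inequality, all but $o(n)$ vertices $v$ therefore satisfy
\begin{equation}\label{eq:beta}
\sum_x\beta_g(v,x)\le nD^{g-1/4}\qquad\text{for }1\le g\le\kappa .
\end{equation}
Let $A$ consist of the vertices of $A_0$ that lie in the layers and satisfy \eqref{eq:beta}. It has at least $N/8$ vertices in each layer.

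\smallskip
\textbf{Property (4): counting routes.}
Fix an admissible $i$, a vertex $v$ in a layer, and $u\ne v$. Let $Y$ be the current total weight of the $i$-routes from $v$ to $u$ in $K_n$. Initially $Y=(1+o(1))\mu_i$, and at the end $Y$ is the number of routes in $G$. We follow $Y$ by a martingale argument in the spirit of \cite{KV}.

Consider a round with offer $O$. For $e\in O$, let $I(e)$ be $1/p$ times the total weight of the routes that meet $O$ exactly in $e$. Let $\xi$ be $I(e)$ if $e$ gets marked, and $0$ if no edge does. Its conditional expectation is $\bar\xi=p\sum_{e\in O}I(e)$. Routes with two or more edges in $O$ drop to weight zero; call their total weight before the round the \emph{loss}. Then $Y$ changes by $\xi-\bar\xi-\text{loss}$.

By \eqref{eq:mixed} and \eqref{eq:h}, we have $I(e)\le c^{1/4}\mu_i/\log n$. Every edge is offered once, and $B$ has row sums $O(D)$. So the values $\bar\xi$ add up to $O(pD^i)=O(\mu_i)$ over the whole game. Apply Lemma~\ref{lem:mart} with a small constant $\theta$ and $a=\mu_i/200$, truncating $\xi$ at $c^{1/4}\mu_i/\log n$. The truncation has no effect when \eqref{eq:mixed} holds. We obtain that a.a.s., simultaneously for all $i,v,u$, the final value satisfies
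\begin{equation}\label{eq:final}
Y\ge(0.99-o(1))\mu_i-\text{total loss}.
\end{equation}

From now on let $v\in A$. If $i=1$ and $u$ is not a rival of $v$, then the total loss is at most $0.91Np^2=0.91\mu_1$. This gives (4b).

Let $i=j$, and write routes as $x_0x_1\dots x_{j+1}$ with $x_0=v$ and $x_{j+1}=u$. We split the total loss according to the positions of two edges that lie in the same offer.

\smallskip
\emph{Non-adjacent edges $x_sx_{s+1}$ and $x_{s'}x_{s'+1}$.}
Put $g=s'-s-1\ge1$. For fixed $x_s=y$ and $x_{s'+1}=z$, \eqref{eq:spec} and the Cauchy--Schwarz inequality give
\[
\sum_O\one_{O[y]}^{\mathsf T}B^g\one_{O[z]}=O(qD^g)+O(nD^{g-1/2})=O(nD^{g-1/2}).
\]
The two edges contribute a factor $p^2$. Summing over the initial and final parts of the route contributes $O(D^sD^{j-s'})$. The loss is thus $O(p^2nD^{j-3/2})=o(\mu_j)$.

\smallskip
\emph{Edges meeting at $x_s$, where $2\le s\le j$.}
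For fixed $x_s=x$, the loss is at most
\[
p^2\sum_O(B^{s-1}\one_{O[x]})(v)\,(B^{j-s}\one_{O[x]})(u)\le p^2\beta_{s-1}(v,x)\cdot O(D^{j-s}).
\]
By \eqref{eq:beta}, the sum over $x$ is $O(p^2nD^{j-5/4})=o(\mu_j)$.

\smallskip
\emph{Edges meeting at $x_1$.}
If $x_1\in S(v)$, then at most $r$ choices of $x_2$ put $x_1x_2$ in $O(vx_1)$. By \eqref{eq:mixed}, all such $x_1$ together cause a loss of $O(Np^2rh_{j-1})$. Since $j\ge2$ and $\Delta^j\ge q$, we have $D^{j-1}\ge\sqrt q\,(\log n)^{j-1}$. Hence $rh_{j-1}=o(D^{j-1})$, and this loss is $o(\mu_j)$.

There are at most $0.81N$ choices of $x_1\notin S(v)$. For each of them, apply \eqref{eq:row} backwards from $u$, at the moment when $vx_1$ is offered. This bounds its loss by $(1+o(1))p^2D^{j-1}$.

\smallskip
Altogether the total loss is at most $(0.81+o(1))\mu_j$, so \eqref{eq:final} gives (4a). Theorem~\ref{thm:universal} now shows that $G$ is a.a.s.\ $\Delta$-universal.
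\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The upper bound $O(n/\log n)$ is the connectivity threshold from \cite{DK}. For the lower bound, let $1\le b\le cn/(\Delta^{12}\log n)$ and use Client's strategy with $\delta=1/(20C^*\Delta^4)$. Then $g:=pn/2\ge C'\delta^{-2}\log n$, where $C'$ is as large as we wish if $c$ is small. Orient the edges independently at random. By Lemma~\ref{lem:mart} and union bounds, a.a.s.
\begin{itemize}
\item all in- and out-degrees of $G$ lie between $(1-\delta)g$ and $(1+\delta)g$;
\item $\Delta(W)\le(1+3\delta)pn$;
\item whenever $|Z|<|X|<2|Z|$ and $|X|\le2n/3$, at most $3g|Z|/4$ arcs of $W$ go from $X$ to $Z$, and at most that many go from $Z$ to $X$.
\end{itemize}

Put $r=\lfloor(1-3\delta)g\rfloor$. By the max-flow min-cut theorem, $G$ has a spanning subgraph $H$ with all in- and out-degrees $r$, provided that at least $r(|X|+|Y|-n)$ arcs go from $X$ to $Y$ for all $X,Y$. Let $Z=V(G)\setminus Y$. We may assume $|X|>|Z|$. By reversing the arcs and exchanging $X$ and $Y$ if necessary, we may also assume $|X|+|Z|\le n$. If $|X|\ge2|Z|$, the number of arcs from $X$ to $Y$ is at least $(1-\delta)g|X|-(1+\delta)g|Z|$. Otherwise it is at least $(1-\delta)g|X|-3g|Z|/4$. Both bounds are at least $r(|X|-|Z|)$, so $H$ exists.

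As an undirected graph, $H$ is $2r$-regular, and $W-E(H)$ has maximum degree at most $7\delta pn$. By Lemma~\ref{lem:norm}, a.a.s.\ all eigenvalues of $H$ other than the first have absolute value at most
\[
8\delta pn\le\frac{2r}{C^*\Delta^4}.
\]
Theorem~\ref{thm:CZ} completes the proof.
\end{proof}

\section{Waiter's strategy}\label{sec:waiter}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Let $b\ge15$. Waiter splits the vertices into groups of size three or four. For each group she offers all edges inside it in one round, and for each pair of groups she offers all edges between them in one round.

Every vertex $v$ then has a non-neighbour $u$ in its own group. For any other vertex $x$, the edges $vx$ and $ux$ were offered together, so $u$ and $v$ have no common neighbour. Thus Client's graph has no spanning tree of radius two. But there is a tree of radius at most two on $n$ vertices with maximum degree at most $\Delta$ whenever $\Delta^2+1\ge n$.
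\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $s=\lfloor2n/\Delta\rfloor$ and $b=\lceil64n/(\alpha\Delta\log n)\rceil$. There is a caterpillar on $n$ vertices with maximum degree at most $\Delta$ and at most $s$ non-leaves. So it suffices for Waiter to prevent every dominating set of size $s$. She uses an exponential potential of the type in \cite{Beck}.

\smallskip
\textbf{Strategy description:}
Waiter keeps a set $Z$ of discarded vertices, initially empty. Let $S$ be a set of $s$ vertices and let $u\notin S\cup Z$. Put $x(S,u)=0$ if Client has an edge between $u$ and $S$. Otherwise put $x(S,u)=(1-8/b)^f$, where $f$ is the number of free edges between $u$ and $S$. Define
\[
X_S=\sum_{u\notin S\cup Z}x(S,u),\qquad\Phi=\sum_Se^{-X_S/8}.
\]
For a free edge $e$, let $x(S,e)=x(S,u)$ if $e$ joins $S$ to a vertex $u\notin S\cup Z$, and let $x(S,e)=0$ otherwise. The \emph{influence} of $e$ is
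\[
I(e)=\sum_Se^{-X_S/8}x(S,e)\le\Phi.
\]

Call a set of free edges \emph{separated} if each of them has an end outside $Z$ and no two share such an end. Let $t=(b+1)\lceil3\log_2n\rceil$.

If there is a separated set of $t$ edges, Waiter sorts it by influence and cuts it into consecutive blocks of $b+1$ edges. If the influences in some block differ by a factor of at most two, she offers that block. Otherwise the least influence is at most $n^{-3}\Phi$, and she offers an edge of least influence alone.

If there is no such set, she adds to $Z$ all ends of a maximal separated set. After the first such step, every free edge has an end in $Z$. After the second, every free edge lies inside $Z$, and from then on she plays arbitrarily. In the end $|Z|<4t$.

\smallskip
\textbf{Strategy discussion:}
Suppose that Waiter offers a block $O$ and Client takes $e$. As $O$ is separated, its edges affect distinct terms of each $X_S$. Hence the change in $X_S$ is at least
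\[
-x(S,e)+\frac8b\sum_{e'\in O\setminus\{e\}}x(S,e').
\]
Using $e^{y}\le1+2y$ and $e^{-y}\le1-y/2$ for $y\in[0,1]$, we see that the change in $\Phi$ is at most
\[
\frac{I(e)}4-\frac1{2b}\sum_{e'\in O\setminus\{e\}}I(e')\le0 .
\]
An offer of a single edge multiplies $\Phi$ by at most $1+n^{-3}$. Discarding a vertex multiplies it by at most $e^{1/8}$.

Initially $x(S,u)\ge e^{-16s/b}\ge n^{-\alpha/2}$, so $X_S\ge n^{1-\alpha/2}/2$. Both $t$ and $s\log n$ are $O(n^{1-\alpha}\log n)$. Therefore, after the second discarding step,
\[
\Phi\le2e^{t/2}n^s\exp(-n^{1-\alpha/2}/16)<1 .
\]
So $X_S>0$ for every $S$. This means that some $u\notin S\cup Z$ has no Client edge to $S$. No edge at $u$ is free any more, so $S$ never becomes dominating.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Subpolynomial degrees}
Our results do not give the order of $b(n,\Delta)$ when $\Delta\to\infty$ and $\Delta=n^{o(1)}$. The constants in Theorem~\ref{thm:universal} deteriorate quickly with the number of layers, while Theorem~\ref{thm:bounded} loses a power of $\Delta$. The two natural obstacles are an isolated vertex and the absence of a small dominating set. We expect that there are no others.

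\begin{conjecture}
For every $\eps>0$, uniformly for $2\le\Delta\le(1-\eps)\sqrt n$,
\[
b(n,\Delta)=\Theta\Big(\frac{n}{\log n+\Delta\log\Delta}\Big).
\]
\end{conjecture}

\subsection{The collapse}
For $\sqrt n\le\Delta\le cn/\log n$ we have shown that $2\le b(n,\Delta)\le14$. We have not tried to optimise the upper bound. Our proof of the lower bound stops at bias two for a reason: with bias three Waiter can offer four-cycles, and rivals appear.

\begin{problem}
Determine $b(n,\Delta)$ exactly for $\sqrt n\le\Delta\le cn/\log n$, and describe its behaviour when $\Delta=(1-o(1))\sqrt n$.
\end{problem}

\end{document}
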